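# Concentration at a shrinking self-focusing core: a short proof by test functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ackermann and Szulkin proved that nontrivial solutions of $-\Delta u+V_nu=Q_n|u|^{p-2}u$ concentrate in $H^1$ and in certain $L^q$-norms when the sets $\{Q_n>0\}$ shrink to a point. We give a short direct proof under the same hypotheses. The total energy tends to infinity because the core is small. The energy away from the core stays bounded, as one sees by testing the equation with a power of a cutoff function. The proof uses no compactness, barriers, regularity theory or removable-singularity theorem. The same bound shows that ground states select a single core, even among periodically many.

## 1. Introduction

### The theorem

Let $N\ge1$, and let $\Omega\subset\mathbb R^N$ be a domain, possibly unbounded, with $0\in\Omega$. Let $2<p<2^*$, where $2^*=2N/(N-2)$ if $N\ge3$ and $2^*=\infty$ otherwise. Write $B_r=B_r(0)$ and $\Omega_r=\Omega\setminus B_r$. Denote the $L^q(A)$-norm by $|\cdot|_{q,A}$, omitting $A$ when it is the whole domain of the function.

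We consider real weak solutions of
$$-\Delta u+V_nu=Q_n|u|^{p-2}u,\qquad u\in H_0^1(\Omega),\tag{$P_n$}$$
under the hypotheses of [1]:

**(A1)** $V_n=V+K_n$, where $0\le V\in L^\infty(\Omega)$ and the Dirichlet spectrum of $-\Delta+V$ lies in $(0,\infty)$. The sequence $(K_n)$ is bounded in $L^\infty(\Omega)$. For each $r>0$, $\operatorname{supp}K_n\subset B_r$ for all large $n$.

**(A2)** The sequence $(Q_n)$ is bounded in $L^\infty(\Omega)$, and $Q_n>0$ on a set of positive measure. For each $r>0$ there is $\delta_r>0$ such that $Q_n\le-\delta_r$ on $\Omega_r$ for all large $n$.

Put
$$\|v\|^2=\int_\Omega(|\nabla v|^2+Vv^2),\qquad \|v\|_n^2=\int_\Omega(|\nabla v|^2+V_nv^2).$$
By (A1), $\|\cdot\|$ is equivalent to the $H^1$-norm. Let $u_n$ be **any** nontrivial solution of $(P_n)$, and set $E_n=\|u_n\|_n^2$. As in [1], all assertions concern large $n$.

The concentration theorem of [1] has two parts.

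**Theorem 1** (cf. [1, Theorem 2.6]). *Assume* (A1) *and* (A2). *Then $E_n\to\infty$, and for each $\varepsilon>0$,*
$$\int_{\Omega_\varepsilon}\big(|\nabla u_n|^2+V_nu_n^2+|u_n|^p\big)=O(1).\tag{1}$$
*The quotients*
$$\frac{\int_{\Omega_\varepsilon}(|\nabla u_n|^2+V_nu_n^2)}{E_n},\qquad
\frac{\int_{\Omega_\varepsilon}|u_n|^p}{E_n},\qquad
\frac{\int_{\Omega_\varepsilon}|u_n|^p}{\int_\Omega|u_n|^p}\tag{2}$$
*are $O(1/E_n)$, and hence tend to $0$.*

With $w_n=u_n/\|u_n\|_n$, the first two quotients equal $\int_{\Omega_\varepsilon}(|\nabla w_n|^2+V_nw_n^2)$ and $\|u_n\|_n^{p-2}\int_{\Omega_\varepsilon}|w_n|^p$. Thus (2) covers every limit in [1, Theorem 2.6].

**Theorem 2** ([1, Theorem 3.1]). *Assume in addition that $V\ge\lambda$ on $\Omega_R$ for some $\lambda,R>0$. Put $q_*=N(p-2)/2$, and let $\varepsilon>0$ and $1\le q\le\infty$.*

- **(a)** *$|u_n|_{q,\Omega_\varepsilon}=O(1)$.*
- **(b)** *If $\delta_r$ can be chosen independent of $r$, $N\ge3$ and $p\ge\frac{2N-2}{N-2}$, then $|u_n|_{q,\Omega_\varepsilon}\to0$.*
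- **(c)** *If $q>q_*$, then $|u_n|_q\to\infty$ and $|u_n|_{q,\Omega_\varepsilon}/|u_n|_q\to0$.*
- **(d)** *If $q=q_*\ge1$, then $\liminf|u_n|_q>0$. Under the hypotheses of* (b), *also $|u_n|_{q,\Omega_\varepsilon}/|u_n|_q\to0$.*

### Previous proofs

In [1], the limits in Theorem 1 rest on two contradiction arguments using weak limits and Rellich's theorem. The first shows $\|u_n\|\to\infty$ and the second shows $w_n\rightharpoonup0$. A cutoff estimate then finishes the proof.

The proof of Theorem 2 in [1] uses solutions of $\Delta w=\delta w^{p-1}$ that blow up on the boundary of an exterior domain. It also uses continuity and decay of $u_n$, comparison arguments, and a second barrier for exponential decay. Part (b) further needs the Brezis–Véron removable-singularity theorem [5] and a Liouville theorem.

Clapp, Saldaña and Szulkin adapted the compactness argument to systems [7, Section 6] and to periodic cores [8]. For ground states with a rescaled core of fixed shape, concentration also follows from convergence to a limit profile, due to Fang and Wang [9]; see also [6, 7]. For arbitrary solutions under (A1) and (A2), the proof in [1] is the simplest earlier one I know.

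### What is new

The main contribution is the proof of Theorems 1 and 2 in Sections 2 and 3.

- Theorem 1 follows from two chains of inequalities, (4) and (6). We prove the absolute bound (1) directly, so no normalization or weak limit is needed. This also gives a rate of convergence.
- The $L^1$ version of (6) replaces all the barrier, removability and Liouville arguments in Theorem 2.

Section 4 contains two by-products. First, the extra hypothesis on $V$ in Theorem 2 is unnecessary. Second, a ground state has *bounded* energy away from a single core. This sharpens [1, Theorem 4.1], and for periodic cores it answers [8, Problem 4.2].

The devices are classical. Powers of cutoffs were used for equations with absorption by Baras and Pierre [3] and by Brezis [4]. Inequality (7) is Kato's inequality [10], which we prove in the form needed. The logarithmic cutoff is the usual way to show that a point has zero capacity. The interpolation step for (c) and (d) follows [1].

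Besides the Hölder and Sobolev inequalities, we use two standard facts, and neither is needed for Theorem 1.

**Mean value inequality.** Let $U$ be open and $w\in L^1_{\rm loc}(U)$. Suppose $\int w\Delta\varphi\ge0$ for all $0\le\varphi\in C_c^\infty(U)$. Then $w(x)\le|B_\rho|^{-1}\int_{B_\rho(x)}w$ for a.e. $x$ with $\overline{B_\rho(x)}\subset U$.

**Gagliardo–Nirenberg inequality** [11]. If $1\le q<p<2^*$ and $v\in H^1(\mathbb R^N)\cap L^q(\mathbb R^N)$, then
$$|v|_p\le C|\nabla v|_2^{a}\,|v|_q^{1-a},\qquad a=\frac{1/q-1/p}{1/q-1/2+1/N}\in(0,1).$$

Functions on $\Omega$ are extended by zero, and unmarked integrals are over $\mathbb R^N$. Constants $c,C>0$ never depend on $n$.

## 2. Proof of Theorem 1

### The total energy is large

The set $S_n=\{Q_n>0\}\cup\{K_n\ne0\}$ has measure $|S_n|\to0$. Fix $t\in(p,2^*)$. By the Hölder and Sobolev inequalities,
$$\int_{S_n}|v|^s\le C|S_n|^{1-s/t}\|v\|^s\qquad\text{for } v\in H^1_0(\Omega),\ s\in\{2,p\}.\tag{3}$$
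The case $s=2$ gives $\frac12\|v\|^2\le\|v\|_n^2\le2\|v\|^2$ for large $n$. Testing $(P_n)$ with $u_n$ and using the case $s=p$, we get
$$0<E_n=\int Q_n|u_n|^p\le C\int_{S_n}|u_n|^p\le C|S_n|^{1-p/t}E_n^{p/2}.\tag{4}$$
Since $p>2$, it follows that $E_n\to\infty$.

### The exterior energy is bounded

A *cutoff* is a smooth function $\zeta:\mathbb R^N\to[0,1]$ whose gradient has compact support. For given $n$ and $\delta>0$, call it *$\delta$-admissible* if $V_n\ge0$ and $Q_n\le-\delta$ on $\Omega\cap\{\zeta>0\}$. For each $r>0$ and all large $n$, every cutoff vanishing on $B_r$ is $\delta_r$-admissible. Put
$$g_\zeta=|\Delta\zeta|+|\nabla\zeta|^2.$$

**Lemma 1.** *If $u$ solves $(P_n)$ and $\zeta$ is $\delta$-admissible, then*
$$\int_{\{\zeta=1\}}\big(|\nabla u|^2+V_nu^2+|u|^p\big)\le C(p,\delta)\int g_\zeta^{\,p/(p-2)}.$$

*Proof.* Fix an integer $m\ge2p/(p-2)$ and let $\varphi=\zeta^m$. Since $m-2\ge2m/p$,
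$$|\Delta\varphi|\le m^2\zeta^{m-2}g_\zeta\le m^2\varphi^{2/p}g_\zeta.\tag{5}$$
Test $(P_n)$ with $\varphi u$, integrate by parts, and apply (5) and Hölder's inequality:
$$X:=\int\varphi\big(|\nabla u|^2+V_nu^2+\delta|u|^p\big)\le-\int u\nabla u\cdot\nabla\varphi=\frac12\int u^2\Delta\varphi\le m^2\Big(\frac X\delta\Big)^{2/p}|g_\zeta|_{p/(p-2)}.\tag{6}$$
Since $X$ is finite and $2/p<1$, the claim follows. ∎

Take $\zeta=0$ on $B_{\varepsilon/2}$ and $\zeta=1$ outside $B_\varepsilon$. Lemma 1 gives (1), so each numerator in (2) is bounded. By (4), each denominator is at least $cE_n$. This proves Theorem 1. ∎

By (4), the quotients (2) are in fact $O(|S_n|^\kappa)$ with $\kappa=\frac{2(t-p)}{t(p-2)}$. If $N\ge3$, one may take $t=2^*$.

## 3. Proof of Theorem 2

We repeat the proof of Lemma 1, testing with $\varphi\operatorname{sign}u$ in place of $\varphi u$. Let $\theta=\frac{p-1}{p-2}>1$ be the exponent conjugate to $p-1$.

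**Lemma 2.** *If $u$ solves $(P_n)$ and $\varphi,\zeta$ are $\delta$-admissible cutoffs, then*
$$\int\varphi\big(V_n|u|+\delta|u|^{p-1}\big)\le\int|u|\,\Delta\varphi,\tag{7}$$
$$\int_{\{\zeta=1\}}\big(V_n|u|+|u|^{p-1}\big)\le C(p,\delta)\int g_\zeta^{\,\theta}.\tag{8}$$

*Proof.* For $\tau>0$ let $h=(u^2+\tau^2)^{1/2}$. Then $u/h\in H_0^1(\Omega)$, and
$$\nabla u\cdot\nabla(u/h)=\tau^2h^{-3}|\nabla u|^2\ge0,\qquad (u/h)\nabla u=\nabla h.$$
Testing $(P_n)$ with $\varphi u/h$ therefore gives
$$\int\varphi\big(V_n+\delta|u|^{p-2}\big)\frac{u^2}{h}\le-\int\nabla h\cdot\nabla\varphi=\int h\,\Delta\varphi.$$
As $\tau\downarrow0$, we have $u^2/h\uparrow|u|$, and $h\to|u|$ uniformly. This proves (7).

Now take $\varphi=\zeta^m$ as in Lemma 1. Let $X$ be the left side of (7), which is finite because the right side is. Since $\varphi^{2/p}\le\varphi^{1/(p-1)}$, (5) and Hölder's inequality give
$$X\le m^2(X/\delta)^{1/(p-1)}|g_\zeta|_\theta.$$
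This implies (8). ∎

### Parts (a) and (b)

Put $\rho=\varepsilon/2$ and
$$Y_n=\int_{\Omega_\rho}\big(V|u_n|+|u_n|^{p-1}\big).$$
For large $n$, (7) shows that the mean value inequality applies to $|u_n|$ in $\{|x|>\rho\}$. Hence $|u_n|_{\infty,\Omega_\varepsilon}\le|B_\rho|^{-1}|u_n|_{1,\Omega_\rho}$. Interpolating between $L^1$ and $L^\infty$, we get for every $q\in[1,\infty]$
$$|u_n|_{q,\Omega_\varepsilon}\le C|u_n|_{1,\Omega_\rho}\le C\big(Y_n+Y_n^{1/(p-1)}\big).\tag{9}$$
The last step uses $V\ge\lambda$ outside $B_R$ and Hölder's inequality inside $B_R$.

Apply (8) with a fixed cutoff that vanishes near $0$ and equals $1$ outside $B_\rho$. It gives $Y_n=O(1)$, and (9) proves (a).

For (b), the condition on $p$ says exactly that $N\ge2\theta$. Fix a smooth $\eta:\mathbb R\to[0,1]$ with $\eta=0$ on $(-\infty,-1]$ and $\eta=1$ on $[0,\infty)$. For $k\ge1$ let
$$\zeta_k(x)=\eta\Big(\frac1k\log\frac{|x|}\rho\Big),\qquad \zeta_k(0)=0.$$
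This cutoff vanishes for $|x|\le\rho e^{-k}$ and equals $1$ for $|x|\ge\rho$. In between, $g_{\zeta_k}\le C/(k|x|^2)$.

For each $k$, the cutoff $\zeta_k$ is $\delta$-admissible for large $n$, with $\delta$ independent of $k$. So (8) gives
$$\limsup_{n\to\infty}Y_n\le Ck^{-\theta}\int_{\rho e^{-k}}^{\rho}r^{N-2\theta}\,\frac{dr}r\le C\rho^{N-2\theta}k^{1-\theta},$$
with $C$ independent of $k$. Letting $k\to\infty$ shows that $Y_n\to0$, and (9) proves (b).

### Parts (c) and (d)

In view of (a) and (b), only the lower bounds on $|u_n|_q$ remain.

If $q\ge p$, then Hölder's inequality and (4) give
$$|u_n|_q\ge c|u_n|_{p,S_n}\ge cE_n^{1/p}\to\infty.$$

Let $1\le q<p$. This range includes case (d), because $q_*<p$. By (a), $u_n\in L^q$. By (4) and the Gagliardo–Nirenberg inequality,
$$E_n\le C|u_n|_p^p\le CE_n^{pa/2}|u_n|_q^{p(1-a)},\qquad\text{so}\qquad |u_n|_q^{p(1-a)}\ge cE_n^{1-pa/2}.$$
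The exponent
$$1-\frac{pa}2=\frac{q-q_*}{Nq\,(1/q-1/2+1/N)}$$
is positive if $q>q_*$ and zero if $q=q_*$. Since $E_n\to\infty$, this proves (c) and (d). ∎

The proof of the concentration theorem is now complete.

## 4. Two by-products

### Theorem 2 holds under (A1) and (A2) alone

The hypothesis $V\ge\lambda$ was used only in (9). We replace that step using an exponential weight, as in Agmon [2].

The mean value and Hölder inequalities give $M_n:=|u_n|_{\infty,\Omega_\varepsilon}\le CY_n^{1/(p-1)}$. Choose $\mu>0$ with $2\mu^2|v|_2^2\le\|v\|^2$ on $H_0^1(\Omega)$. Let $\zeta$ be a cutoff equal to $0$ on $B_\varepsilon$ and to $1$ outside $B_{2\varepsilon}$. For $T>0$ put $\psi=\zeta e^{\mu\min(|x|,T)}$.

For large $n$, testing $(P_n)$ with $\psi^2u_n$ gives
$$2\mu^2|\psi u_n|_2^2\le\|\psi u_n\|^2\le\int|\nabla\psi|^2u_n^2\le\mu^2|\psi u_n|_2^2+CM_n^2,$$
with $C$ independent of $T$. Letting $T\to\infty$ yields $|e^{\mu|x|}u_n|_{2,\Omega_{2\varepsilon}}\le CM_n$. By Cauchy–Schwarz, $|u_n|_{1,\Omega_\varepsilon}\le CM_n$. Hence $|u_n|_{q,\Omega_\varepsilon}\le CY_n^{1/(p-1)}$ for all $q\in[1,\infty]$, which replaces (9). ∎

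### Ground states select one core

Consider a set of cores $Z$ in either of two settings.

- **Finite.** $Z\subset\Omega$ is finite, and (A1), (A2) hold with $B_r$ replaced by $\bigcup_{z\in Z}B_r(z)$.
- **Periodic** [8]. $\Omega=\mathbb R^N$, $Z=\mathbb Z^N$ and $V_n=V=1$. Moreover $Q_n=1$ on $\bigcup_{z\in Z}B_{r_n}(z)$ and $Q_n=-1$ elsewhere, where $r_n\to0$.

Put $J_n(v)=\int Q_n|v|^p$. A *ground state* is a nontrivial solution that minimizes $\|v\|_n^2/J_n(v)^{2/p}$ over $\{J_n>0\}$. Equivalently, it has least energy on the Nehari manifold. Since $J_n(u_n)=E_n$, a ground state satisfies
$$E_n^{p/2-1}J_n(v)\le\|v\|_n^p\qquad\text{for all }v\in H_0^1(\Omega).\tag{10}$$

**Theorem 3.** *In either setting, let $u_n$ be ground states. Then $E_n\to\infty$, and there are $z_n\in Z$ such that for every $\varepsilon>0$,*
$$\int_{\Omega\setminus B_\varepsilon(z_n)}\big(|\nabla u_n|^2+u_n^2+|u_n|^p\big)=O(1).\tag{11}$$

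*Proof.* Fix $d>0$ such that the closed balls $\overline{B_{3d}(z)}$, $z\in Z$, are disjoint and lie in $\Omega$. Let $0<\varepsilon\le d$. Apply Lemma 1 to translates of one cutoff supported in an annulus, and use $u^2\le1+|u|^p$. This gives
$$\int_{\varepsilon\le|x-z|\le2d}\big(|\nabla u_n|^2+u_n^2+|u_n|^p\big)=O(1)\quad\text{uniformly in }z\in Z.\tag{12}$$

*Step 1: one core has large energy.* Let $e_n(z)=\int_{B_d(z)}(|\nabla u_n|^2+V_nu_n^2)$. Choose $z_n$ maximizing $e_n$, and put $A_n=e_n(z_n)$. We claim that $A_n\to\infty$.

In the finite setting, (3) and (4) hold unchanged, since they use only $|S_n|\to0$. So $E_n\to\infty$. Lemma 1, with a cutoff vanishing near $Z$ and equal to $1$ outside $\bigcup_zB_d(z)$, gives $E_n=\sum_ze_n(z)+O(1)$. The claim follows.

In the periodic setting, $e_n\ge0$ and $\sum_ze_n(z)\le E_n$, so the maximum exists. The Hölder and Sobolev inequalities on the balls $B_d(z)$ give
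$$E_n\le\sum_z\int_{B_{r_n}(z)}|u_n|^p\le C|B_{r_n}|^{1-p/t}\sum_ze_n(z)^{p/2}\le C|B_{r_n}|^{1-p/t}A_n^{p/2-1}E_n.$$
Hence $E_n\ge A_n\to\infty$.

*Step 2: that core carries all but $O(1)$ of the energy.* As in [1], we use a localized piece of $u_n$ as a competitor. Fix a cutoff $\xi$ equal to $1$ on $B_d$ and to $0$ outside $B_{2d}$. Put $v_n=\xi(\cdot-z_n)u_n$. By (12),
$$\|v_n\|_n^2=A_n+O(1),\qquad \|u_n-v_n\|_n^2=E_n-A_n+O(1).$$
Testing $(P_n)$ with $v_n$ and using (12) again gives $J_n(v_n)=A_n+O(1)$. Thus (10) yields
$$E_n^{p/2-1}\le\frac{(A_n+O(1))^{p/2}}{A_n+O(1)}=A_n^{p/2-1}\big(1+O(1/A_n)\big),$$
that is, $E_n\le A_n+O(1)$. Therefore $u_n-v_n$ is bounded in $H^1$, and hence in $L^p$. It equals $u_n$ outside $B_{2d}(z_n)$, so (12) gives (11). ∎

In the finite setting, pass to a subsequence on which $z_n$ is constant and divide (11) by $E_n=J_n(u_n)$. Since $V_n$ and $Q_n$ are uniformly bounded, this gives both limits of [1, Theorem 4.1] at that core. At any other core, the same quotients tend to $1$ for small $\varepsilon$.

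In the periodic setting, translate so that $z_n=0$. Since $\int|u_n|^p\ge E_n\to\infty$, (11) gives
$$\frac{\int_{B_\varepsilon}(|\nabla u_n|^2+u_n^2)}{\int(|\nabla u_n|^2+u_n^2)}\to1,\qquad \frac{\int_{B_\varepsilon}|u_n|^p}{\int|u_n|^p}\to1.$$
This is the global concentration of least energy solutions asked for in [8, Problem 4.2].
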